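# A short proof that robust PSC and Rank-PJR+ are compatible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Micha and Kizilkaya, and independently Aziz, Guo and Lederer, proved that every ranked election has a committee satisfying both robust PSC and Rank-PJR+. We give a one-page proof. We run the Expanding Approvals Rule with one restriction on each voter: she does not move down her ballot past a "demand" that has no elected member. One counting inequality then gives both axioms. We also obtain the known running time $m^{O(k)}\operatorname{poly}(n,m)$, without linear programming. The same viewpoint gives a short proof that robust Rank-PSC+ rankings can be found in polynomial time.

## 1. The theorem and its previous proofs

Let $N$ be a set of $n$ voters and $C$ a set of $m$ candidates. Voter $i$ has a strict ranking $\succ_i$ of $C$, and $A_i^r$ is the set of her top $r$ candidates. For $T\subseteq N$ and $X\subseteq C$, put

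$$
A_T^r=\bigcup_{i\in T}A_i^r,\qquad
D_T(X)=\{d\in C\setminus X:\ d\succ_i x\text{ for some }i\in T,\ x\in X\}.
$$

Fix a committee size $k\in\{1,\dots,m\}$ and let $q=n/(k+1)$. The following axioms concern a committee $W\subseteq C$ of size $k$. Each must hold for every integer $\ell\ge1$ and every $T\subseteq N$ with $|T|>\ell q$.

* **Robust PSC** [1], called Strong-PSC in [2]. For every nonempty $X\subseteq C$, either $X\subseteq W$ or $|W\cap X|+|D_T(X)|\ge\ell$.
* **Rank-PJR+** [3]. For every $r$, if some $c\notin W$ lies in $A_i^r$ for all $i\in T$, then $|W\cap A_T^r|\ge\ell$.

This is the Droop form of Rank-PJR+. It implies the original form, which only considers groups with $|T|\ge\ell n/k$.

**Theorem A.** *For every profile and every $k$, some committee of size $k$ satisfies both robust PSC and Rank-PJR+. One can be found in time $m^{k}\operatorname{poly}(n,m)$.*

### Previous proofs

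The Expanding Approvals Rule (EAR) of Aziz and Lee [4] satisfies Rank-PJR+ [3]. The Single Transferable Vote (STV) satisfies robust PSC [1, 2]. Each rule can violate the other axiom [1]. We know of two proofs that the axioms are compatible.

Micha and Kizilkaya [1, Theorem 5 and Proposition 3] run EAR with a perturbed quota. They maintain a budget reserve for every pair consisting of a coalition and a candidate set. An auxiliary elimination process shows that the rule never gets stuck, and a second argument gives Rank-PJR+. Each purchase solves a linear program with exponentially many constraints, using a dynamic program as a separation oracle. This gives time $m^{O(k)}\operatorname{poly}(n,m)$.

Aziz, Guo and Lederer [2, Theorem 5] start from an STV committee. They repair it recursively, using a budgeting scheme that preserves Strong-PSC. They describe this as their technically most challenging result.

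### What is new

The statement of Theorem A is known. Our contribution is the rule and its proof, which rest on two ideas.

1. A stopping condition for each individual voter replaces the coalition reserves. Payments can be split arbitrarily, so there is no reserve invariant to maintain and no linear program to solve.
2. A minimal hitting set reduces robust PSC to the same inequality that gives Rank-PJR+. No STV, elimination process or repair step is needed.

Two ingredients come from earlier work, and we prove both in full. The reduction to one-seat claims in Lemma 1 appears in the hardness proofs of [1] and in Dong and Peters [5]. Sending each voter's money to her favourite in a menu, as in Lemma 2, is a device from the Rank-PJR+ argument of [1].

Section 2 is the entire proof of Theorem A. Section 3 proves the other main existence theorem of [1], which concerns rankings. The appendix shows that our argument also proves the correctness of the particular algorithm in [1]. We do not settle the question, raised in [1, 2], of polynomial time when $k$ is part of the input.

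## 2. Proof of Theorem A

Call a nonempty set $X\subseteq C$ a **demand** if some $T\subseteq N$ satisfies

$$
|T|>\bigl(|D_T(X)|+1\bigr)\,q .
$$

We then say that $T$ *backs* $X$. A **hitting set** is a set of candidates that meets every demand. For example, $C$ is a hitting set.

**Lemma 1.** *Every hitting set $W$ of size $k$ satisfies robust PSC.*

*Proof.* Suppose $\ell,T,X$ give a violation. Then $Y=X\setminus W$ is nonempty, and $D_T(Y)\subseteq D_T(X)\cup(W\cap X)$ has at most $\ell-1$ elements. Since $|T|>\ell q$, the set $Y$ is a demand. But $W$ misses $Y$. ∎

### The rule

Give every voter one unit of money. Let $E$ be the set of candidates elected so far, initially empty. There are rounds $r=1,\dots,m$. In round $r$, voter $i$ **supports** a candidate $d\notin E$ if

* $d\in A_i^r$, and
* every demand that $i$ ranks entirely above $d$ already meets $E$.

> **Round $r$.** While the supporters of some $d\notin E$ together hold more than $q$, charge them $q$ in total and add $d$ to $E$.

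The choice of $d$ and the split of its price are arbitrary, as long as nobody pays more than she holds. After $k$ purchases only $n-kq=q$ money is left, so at most $k$ candidates are elected. After round $m$, extend $E$ arbitrarily to a committee $W$ of size $k$.

### The inequality

**Lemma 2.** *Consider the end of round $r$. Let $H\supseteq E$ be a hitting set, let $c\in H\setminus E$, and let $T$ be a set of voters who all rank $c$ in their top $r$. Let $S$ be the set of members of $H$ that some voter in $T$ supports now or has supported earlier. Then*

$$
|T|\le q\,|S|.
$$

*Proof.* We first show that **each $i\in T$ supports her favourite candidate $f$ in $H\setminus E$.** She ranks $f$ at least as high as $c$, so $f\in A_i^r$. Any demand that she ranks entirely above $f$ contains a member of $H$. By the choice of $f$, that member lies in $E$.

Now assign all $|T|$ units of the group's money to members of $S$. Assign spent money to the candidate it paid for, and unspent money to its owner's favourite in $H\setminus E$. An elected candidate receives at most its price $q$. An unelected candidate receives only money held by its supporters, which is at most $q$ because the round has ended. ∎

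### Robust PSC

By Lemma 1, it suffices to show that the final set $E$ is a hitting set. Suppose it is not. Let $H$ be inclusion-minimal among the hitting sets containing $E$, and pick $c\in H\setminus E$. By minimality, some demand $X$ has $X\cap H=\{c\}$. Let $T$ back $X$.

No member of $X$ is ever elected, so a voter never supports a candidate that she ranks below all of $X$. Hence voters in $T$ only ever support members of $X\cup D_T(X)$. In Lemma 2 with $r=m$, we therefore have $S\subseteq\{c\}\cup D_T(X)$. Thus

$$
|T|\le\bigl(|D_T(X)|+1\bigr)\,q,
$$

which contradicts the fact that $T$ backs $X$.

### Rank-PJR+

Suppose $|T|>\ell q$ and all voters in $T$ rank some $c\notin W$ in their top $r$. We have just shown that $W$ is a hitting set, so $H=W\cup\{c\}$ is one too. In Lemma 2 at the end of round $r$, we have $S\subseteq\{c\}\cup(W\cap A_T^r)$. Thus

$$
\ell q<|T|\le\bigl(|W\cap A_T^r|+1\bigr)\,q,
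$$

and so $|W\cap A_T^r|\ge\ell$.

### Running time

If $T$ backs $X$, then $|D_T(X)|<k$, because $|T|\le(k+1)q$. So a nonempty set $X$ is a demand if and only if some $D\subseteq C$ with $|D|<k$ has the following property: after deleting $D$, more than $(|D|+1)q$ ballots have $X$ as the set of their first $|X|$ candidates. For "only if", take $D=D_T(X)$. For "if", the voters $T$ casting those ballots have $D_T(X)\subseteq D$.

There are at most $m^k$ choices of $D$, each with at most $nm$ ballot prefixes. We can therefore list all demands in advance in time $m^k\operatorname{poly}(n,m)$. The rule computes the supporters at most $m+k$ times, each time by scanning this list. If we collect each price greedily, one supporter at a time, all balances remain multiples of $1/(k+1)$.

This completes the proof of Theorem A. ∎

## 3. Rankings

For a ranking $(c_1,\dots,c_m)$, write $W_s=\{c_1,\dots,c_s\}$. The ranking satisfies **robust Rank-PSC+** [1] if, for all $1\le k\le t\le m$, the committee $W_k$ satisfies robust PSC in the profile restricted to $W_t$.

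A committee $W$ of size $k$ satisfies **weak robust PSC** if $X\subseteq W$ whenever $|T|>(|X|+|D_T(X)|)\,n/(k+1)$ for some $T$.

The **reverse sequentialization** [6] of a committee rule builds a ranking from the bottom. Start with $W_m=C$. For $s=m,\dots,2$, use the rule to elect $s-1$ candidates from the profile restricted to $W_s$. They form $W_{s-1}$, and the omitted candidate is $c_s$.

**Theorem B** ([1, Theorem 1 and Corollaries 1 and 2]). *The reverse sequentialization of any rule satisfying weak robust PSC satisfies robust Rank-PSC+. So do the reverse sequentializations of Ordered Phragmén and STV. A robust Rank-PSC+ ranking can be computed in polynomial time.*

The proof below rearranges known ideas. Condition $(*)$ is used in [1] for verification. It says that $c_s$ lies in Moulin's veto core [7] of the reversed profile on $W_s$; see also [2, 8]. Starting from this condition avoids both the backward induction of [1] and the analysis of the two rules for general committee sizes.

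*Proof.* Suppose a ranking satisfies

$$
|T|\le\bigl(|D_T(\{c_s\})\cap W_s|+1\bigr)\frac ns
\qquad\text{for all $s$ and all }T\subseteq N. \tag{$*$}
$$

Fix $k\le t$. Let $T$ back a demand $X$ for committee size $k$ in the profile restricted to $W_t$. Put $\delta=|D_T(X)\cap W_t|$, and let $c_s$ be the first member of $X$ in the ranking. Then $D_T(\{c_s\})\cap W_s\subseteq D_T(X)\cap W_t$, so

$$
(\delta+1)\frac n{k+1}<|T|\le(\delta+1)\frac ns .
$$

Hence $s\le k$, and $W_k$ meets $X$. By Lemma 1, the ranking satisfies robust Rank-PSC+.

It remains to check $(*)$, which is trivial for $s=1$. For $s\ge2$, it follows from weak robust PSC on $W_s$, with committee size $s-1$ and $X=\{c_s\}$. This proves the first assertion. For the two named rules we check $(*)$ directly.

*Ordered Phragmén.* Each candidate in $W_s$ is one unit of food, and each voter eats her favourite unfinished candidate at unit speed. The omitted candidate $c_s$ is one that is finished last, at time $s/n$. Until then, voters in $T$ eat only from $\{c_s\}\cup(D_T(\{c_s\})\cap W_s)$. They eat $|T|s/n$ in total, which gives $(*)$.

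*STV.* Each voter's unit weight goes to her favourite continuing candidate. A candidate holding more than $n/s$ is elected, keeps $n/s$, and passes on the surplus. If there is no such candidate, one is eliminated. Consider the moment when $c_s$ is eliminated or the other $s-1$ candidates have all been elected. Every candidate then holds at most $n/s$. No voter's weight has moved below $c_s$ on her ballot, which gives $(*)$.

Finally, each eating process has at most $m$ phases. Each phase multiplies a common denominator of the remaining amounts by an integer at most $n$. So reverse-sequential Ordered Phragmén runs in polynomial time. ∎

## Appendix: the reserve-protected rule

Theorem 5 of [1] is phrased as the correctness of one particular algorithm. We derive that formulation here. Nothing above depends on this appendix.

The algorithm uses the price $p=q+1/(k+1)^2$. For nonempty $T$ and $X$, let

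$$
h(T,X)=\min\bigl\{|X|,\ \max\{0,\lfloor |T|/p\rfloor-|D_T(X)|\}\bigr\}.
$$

Given the elected set $E$, the pair $(T,X)$ is *active* if $|E\cap X|<h(T,X)$. An active pair has *reserve*

$$
p\,\bigl(h(T,X)-|E\cap X|+|D_T(X)\setminus E|\bigr).
$$

Other pairs have reserve $0$.

Voters start with one unit each. In round $r=1,\dots,m$, the algorithm repeatedly buys a candidate $d\notin E$ at price $p$, charging only voters with $d\in A_i^r$. A purchase is *allowed* if afterwards each $T$ holds at least the updated reserve of each pair $(T,X)$. The round ends when no purchase is allowed. The algorithm stops after $k$ purchases, and fails if round $m$ ends before then.

**Proposition.** *This algorithm never fails, and its output satisfies robust PSC and Rank-PJR+.*

*Proof.* We have $kp\le n<(k+1)p$. Also, for an integer $\ell\ge1$, the inequality $|T|>\ell q$ implies $\ell\le k$ and $|T|\ge\ell q+1/(k+1)\ge\ell p$. By the definition of $h$, all reserves are covered initially, and hence throughout. Reserves never increase as $E$ grows.

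*Any purchase paid for by supporters, in the sense of Section 2, is allowed.* Only active pairs $(T,X)$ with a payer in $T$ need checking. For such a pair, $Y=X\setminus E$ is nonempty and

$$
|D_T(Y)|+1\le|D_T(X)|+h(T,X)\le |T|/p<|T|/q .
$$

So $Y$ is a demand that misses $E$. The payer therefore supports only members of $X\cup D_T(X)$. Electing such a candidate lowers the reserve by at least $p$, while $T$ pays at most $p$.

Consequently, at the end of each round the supporters of any unelected candidate hold less than $p$. This also holds after the $k$th purchase, when less than $p$ remains in total. We treat any later rounds as empty.

Suppose the final set $E$ is not a hitting set, and choose $H,c,X,T$ as in Section 2. Then $(T,X)$ is active, so $T$ holds at least $p(1+|D_T(X)\setminus E|)$. As in Lemma 2, each voter in $T$ supports her favourite in $H\setminus E$. This favourite lies in $\{c\}\cup(D_T(X)\setminus E)$. Hence $T$ holds less than $p(1+|D_T(X)\setminus E|)$, a contradiction.

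So $E$ is a hitting set, and at the end of round $m$ every voter supports every unelected candidate. If $|E|<k$, the voters would hold $n-p|E|\ge p$, which is impossible. Thus the algorithm returns $W=E$ of size $k$, and Lemma 1 gives robust PSC.

For Rank-PJR+, take $\ell,T,c,r$ as in Section 2. Assign the money of $T$ at the end of round $r$ as in Lemma 2, with $H=W\cup\{c\}$. All of it goes to $H\cap A_T^r$. Each candidate receives at most $p$, and $c$ receives less than $p$. Therefore $\ell p\le|T|<p(|W\cap A_T^r|+1)$, which gives $|W\cap A_T^r|\ge\ell$. ∎
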